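\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{te}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{co}{Corollary}
\theoremstyle{definition}
\newtheorem{de}{Definition}
\newtheorem{re}{Remark}
\def\d{\partial}
\def\l{\lambda}
\def\e{\varepsilon}
\def\g{\mathfrak g}
\def\h{\mathfrak h}
\def\s{\mathfrak s}
\def\K{\mathcal K}
\def\PP{\mathcal P}
\def\M{\mathcal M}
\def\NN{\mathcal N}
\def\C{\mathbb C}
\def\ad{\operatorname{ad}}

\begin{document}

\title{All weakly nonlocal Poisson structures of the Toda field hierarchies in laboratory coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract}: We study the Toda field equations of every affine type, with arbitrary couplings, in laboratory coordinates. We construct two recursion operators whose product is a constant. Every polynomial in them turns the canonical bracket into a weakly nonlocal Poisson bracket, and we compute the exact length of its tail. Unless all couplings vanish, the hierarchy has no other weakly nonlocal Poisson structure. In particular the canonical bracket is, up to a factor, the only local Hamiltonian structure of any affine Toda equation, sine-Gordon included.

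\section{Introduction}

The approach of Dubrovin and Zhang \cite{DZ} to integrable PDEs rests on pairs of compatible local Poisson brackets with a dispersionless limit. Lorenzoni \cite{L} asked what replaces such pairs for equations that have no such limit. For the sine-Gordon and Liouville equations in laboratory coordinates he showed, starting from \cite{BLP}, that the canonical bracket has a compatible partner which is weakly nonlocal in the sense of Maltsev and Novikov \cite{MN}. The Jacobi identity was checked there by a long direct computation.

Two questions remain. Does the result extend beyond $\mathfrak{sl}_2$? And which other structures of this kind do the equations have?

We answer them for the Toda field equations
\begin{equation}\label{toda}
q_{tt}-q_{xx}=-W'(q),\qquad W=\sum_{i=0}^{\ell}\mu_i\,e^{2(\alpha_i,q)} .
\end{equation}
Here $q$ has $\ell$ components and $W'$ is the gradient. The vectors $\alpha_i$ represent the simple roots of an affine Kac--Moody algebra $X_N^{(r)}$, twisted or not. They satisfy $\sum n_i\alpha_i=0$, where the $n_i$ are coprime positive integers. The couplings $\mu_i$ are arbitrary complex numbers, and we put
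$$\kappa=\prod_i\mu_i^{\,rn_i}.$$
For $\kappa\ne0$ we have the affine Toda equations, such as sine-Gordon ($A_1^{(1)}$) and Tzitz\'eica ($A_2^{(2)}$). The case $\kappa=0$ contains the Liouville equation and the conformal Toda equations of all simple Lie algebras.

In the variables $u=(q,p)$, $p=q_t$, the canonical Poisson operator is
$$P_0=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.$$
We give explicit recursion operators $R,\bar R$ with $R\bar R=\bar RR=\kappa$, and consider
\begin{equation}\label{family}
P=\big(\varphi(R)+\bar\varphi(\bar R)\big)P_0,\qquad \varphi,\bar\varphi\ \text{polynomials}.
\end{equation}
Our results are the following.
\begin{enumerate}
\item Every operator (\ref{family}) is a weakly nonlocal Poisson operator preserved by the hierarchy of (\ref{toda}). Its tail has length exactly $N(\deg\varphi+\deg\bar\varphi)$ (Theorems \ref{T1} and \ref{T2}).
\item If some $\mu_i\neq0$, every weakly nonlocal Poisson operator preserved by the hierarchy has the form (\ref{family}). If $\kappa\ne0$, it is enough that it be preserved by the single equation (\ref{toda}) (Theorem \ref{T3}).
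\end{enumerate}
The pencils of \cite{L} are the case $A_1^{(1)}$, $\deg\varphi\le1$, $\bar\varphi=0$ (Remark \ref{sG}).

The sine-Gordon pair in laboratory coordinates goes back to Fuchssteiner and Oevel \cite{FO}. In light-cone coordinates, a sine-Gordon bracket involving both the recursion operator and its inverse arises from the string on a sphere \cite{Mi}. Maltsev and Novikov proved weak nonlocality of the higher structures of KdV and NLS. Sergyeyev \cite{S} extended this, under additional hypotheses, to systems for which a hereditary recursion operator is already given. For other Toda equations, the earlier work we know treats the light-cone (mKdV) hierarchies and their recursion operators \cite{DS,EF,Fox,GY}, or uses the lattice index as the space variable \cite{C}. As far as we know, the first result is new for all types other than $A_1^{(1)}$, and the second is new for sine-Gordon and Liouville too. The sources of our method are listed in Remark \ref{credit}.

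\section{Preliminary definitions}

The fields $q,p$ take values in a complex vector space $\h$ of dimension $\ell$ with a nondegenerate symmetric form $(\,,)$, which identifies vectors and covectors. Let $\K$ be the field of germs, at a fixed point of the jet space, of meromorphic functions of finitely many of the variables $u,u_x,u_{xx},\dots$. All coefficients below lie in $\K$. In particular they do not depend explicitly on $x$ or $t$.

The total derivative $\d$ raises the differential order of a nonconstant function by one. We write $w_*$ for the linearization of a function $w$, and $\PP=\K((\d^{-1}))$ for the skew field of pseudodifferential operators.

\begin{de}
A matrix operator is \emph{weakly nonlocal} if it is the sum of a differential operator and a finite \emph{tail} $\sum_a S_a\d^{-1}\tilde S_a^{T}$, where $S_a,\tilde S_a$ are columns of functions. The operator determines the tensor $\sum_a S_a\otimes_{\C}\tilde S_a$. The rank of this tensor is the \emph{length} of the tail.
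\end{de}

An operator $S$ is rational if its entries are quotients of differential operators. Let $S'[y]$ be its derivative along the evolutionary vector field $y$, and put $\mathsf l_{S,v}\,y=S'[y]v$.

\begin{de}
A skew-adjoint rational operator $P$ is \emph{Poisson}, and a skew-adjoint rational operator $S$ is \emph{symplectic}, if respectively
\begin{align}
P'[Pv]w-P'[Pw]v-P\,\mathsf l_{P,v}^*w&=0,\label{jac}\\
S'[v]w-S'[w]v+\mathsf l_{S,v}^*w&=0.\label{closed}
\end{align}
Poisson operators are \emph{compatible} if all their linear combinations are Poisson.
\end{de}

We read these identities as De Sole and Kac do \cite{DK}. The arguments $v,w$ are constant vectors multiplied by $e^{k_1x},e^{k_2x}$, and the terms are compared in $\K[[k_1^{-1},k_2^{-1},(k_1+k_2)^{-1}]][k_1,k_2]$. For weakly nonlocal operators, (\ref{jac}) is equivalent to the vanishing of the Schouten bracket used in \cite{L}; see \cite{CLV}. We need two theorems of \cite{DK}.
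\begin{itemize}
\item[(A)] An invertible skew-adjoint rational operator $S$ is symplectic if and only if $S^{-1}$ is Poisson.
\item[(B)] If $H,K$ are compatible Poisson operators and $K$ is invertible, then $(HK^{-1})^nK$, $n\geq0$, are compatible Poisson operators.
\end{itemize}

\begin{de}
Let $D$ be the derivation of $\K$ given by a flow $u_\tau=X$, and let $L_D=X_*$. The flow \emph{preserves} $P$ if $D(P)=L_DP+PL_D^*$. An operator $T$ is a \emph{recursion operator} for the flow if $D(T)=[L_D,T]$.
\end{de}

Our flows are Hamiltonian with respect to $P_0$. So they preserve $P$ exactly when $PP_0^{-1}$ is a recursion operator. On operators $A$ that act on variations of $u$ we let $D$ act by
\begin{equation}\label{act}
D\cdot A=D(A)+AL_D ,
\end{equation}
so that $(Dw)_*=D\cdot w_*$.

We write $D_t$ for the flow (\ref{toda}) and put $D_\pm=D_t\pm\d$. The functions $q$, $D_+^nq$, $D_-^nq$ ($n\geq1$) form a second system of coordinates on the jet space, in which $D_\mp D_\pm^nq=-D_\pm^{n-1}W'$.

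\section{The affine Toda hierarchies}

In the first two subsections the couplings are arbitrary.

\subsection{Known results and notation}

$\bullet$ Let $\g$ be the simple Lie algebra of type $X_N$ with an invariant form $(\,,)$, and put $m=r\sum n_i\geq2$. We use the following facts from \cite[Chapters 8 and 14]{K}. There is a grading $\g=\bigoplus_{j\in\mathbb Z/m}\g_j$, with $(\g_i,\g_j)=0$ unless $i+j=0$, in which $\g_0=\h$ is abelian. The spaces $\g_{1},\g_{-1}$ have bases $e_i$, $f_i$ ($0\le i\le\ell$) with
$$[\xi,e_i]=(\alpha_i,\xi)e_i,\qquad[\xi,f_i]=-(\alpha_i,\xi)f_i,\qquad [e_i,f_j]=\delta_{ij}\alpha_i\qquad(\xi\in\h).$$
The $\alpha_i$ are distinct, non-isotropic and span $\h$. The $e_i$ generate $\g$, and so do the $f_i$. A combination of the $e_i$, or of the $f_i$, with no zero coefficient is regular semisimple. The algebra $\g$ has $m\ell$ roots.

A \emph{loop series} is a series $Y=\sum_{j\in\mathbb Z}Y_j\l^j$ in which $Y_j$ takes values in $\g_j$. It may be infinite in both directions. We put $\langle Y,Z\rangle=\sum(Y_j,Z_{-j})$ when the sum is finite, and $z=\l^m$.

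\medskip
$\bullet$ A \emph{gauge} is a choice of numbers $(b_i,c_i)$ with $b_ic_i=\mu_i$. Put
$$\Lambda=\sum b_ie_i,\qquad\bar\Lambda=\sum c_if_i,\qquad E=e^{\ad q}\Lambda,\qquad F=e^{-\ad q}\bar\Lambda,$$
$$U=p+\l E+\l^{-1}F,\qquad V=q_x+\l E-\l^{-1}F,\qquad\nabla=\d+\ad U .$$
Equation (\ref{toda}) has the zero curvature form $D_tU=\nabla V$ \cite{MOP}. Whenever $DU=\nabla V_D$, the operator $\nabla_D=D+\ad V_D$ commutes with $\nabla$.

Given nonzero numbers $\tau_i$, choose $\nu\in\C$ and $\theta\in\h$ with $\nu e^{(\alpha_i,\theta)}=\tau_i$. Then the change of gauge $(b_i,c_i)\mapsto(\tau_ib_i,c_i/\tau_i)$ amounts to
\begin{equation}\label{gauge}
U(\l)\mapsto e^{\ad\theta}U(\nu\l),\qquad \nu^m=\prod\tau_i^{rn_i}.
\end{equation}

\medskip
$\bullet$ The linearization $B=U_*$ contains no derivatives:
$$B(\xi,\eta)=\eta+\l[\xi,E]-\l^{-1}[\xi,F].$$
For a loop series $Y$ put
$$\e Y=P_0(B^*Y)_0=\big(Y_0,\ [F,Y_1]-[E,Y_{-1}]\big).$$
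If $\nabla Y=0$, then
\begin{equation}\label{split}
\nabla(Y_0+2Y_{>0})=B\e Y=-\nabla(Y_0+2Y_{<0}).
\end{equation}
Indeed, only the degrees $-1,0,1$ survive, and they are compared using $\d Y_0+[E,Y_{-1}]+[F,Y_1]=0$.

\medskip
$\bullet$ Suppose that all $b_i\neq0$. The centralizer $\s=\bigoplus\s_j$ of $\Lambda$ is a graded Cartan subalgebra of dimension $N$, and $\s_0=0$. The dressing lemma of \cite{DS} gives a unique loop series $\omega=\sum_{j<0}\omega_j\l^j$ with values in $\s^\perp$ such that $g=e^{\ad q}e^{\ad\omega}$ satisfies
$$g^{-1}\nabla g=\d+\ad h,\qquad h=\l\Lambda+O(\l^{-1})\ \text{with values in }\s .$$
The recursion for $\omega$ and $h$ only inverts $\ad\Lambda$ on $\s^\perp$, so their coefficients are polynomial in the $c_i$.

If $DU=\nabla V_D$ for a finite loop series $V_D$, then $g^{-1}\nabla_Dg=D+\ad k_D$, where $k_D$ has values in $\s$ and $Dh=\d k_D$. The operator $\nabla_-=\nabla_{D_t}-\nabla$ contains no positive power of $\l$. Hence
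$$\rho:=k_{D_t}-h=O(\l^{-1}),\qquad D_-h=\d\rho .$$

\medskip
$\bullet$ Let $\mathfrak H=\bigoplus_{j\in\mathbb Z}\s_j\l^j$. Fix a homogeneous basis $s_n$ of $\mathfrak H$, and let $s^n$ be the dual basis for $\langle\,,\rangle$. For $s\in\mathfrak H$ the series $gs$ is killed by $\nabla$ and by every $\nabla_D$. The variation of $\langle s,h\rangle$ equals $\langle gs,\delta U\rangle$ up to a total derivative. Therefore
$$X_s:=\e(gs)=P_0\,\delta H_s,\qquad H_s=\int\langle s,h\rangle\,dx ,$$
and $X_s=0$ if $\deg s<0$. By (\ref{split}) the flow $D_s$ of $X_s$ satisfies $D_sU=\nabla V_s$ with $V_s=(gs)_0+2(gs)_{>0}$. For homogeneous $s$ of positive degree, $k_{D_s}=2s+$ terms of lower degree.

\medskip
$\bullet$ If all $c_i\ne0$, everything has a mirror image at $\l=0$, denoted by a bar: $\bar\s$ is the centralizer of $\bar\Lambda$, $\bar g=e^{-\ad q}(1+O(\l))$, $\bar X_s=\e(\bar gs)$, and so on.

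The \emph{hierarchy} of (\ref{toda}) is the span of the $X_s$, computed in the gauge $(1,\mu_i)$, and of the $\bar X_s$, computed in the gauge $(\mu_i,1)$. If $\kappa\neq0$, every gauge gives the same span, by (\ref{gauge}). The constant terms of $g\l\Lambda$ and $\bar g\l^{-1}\bar\Lambda$ are $p+q_x$ and $p-q_x$, which gives
\begin{equation}\label{first}
X_{\l\Lambda}=u_t+u_x,\qquad\bar X_{\l^{-1}\bar\Lambda}=u_t-u_x .
\end{equation}
So the hierarchy contains (\ref{toda}).

\subsection{The two Green operators}

We begin with two lemmas on the operator $\nabla$.

\begin{lem}\label{irr}
Let $\l$ be an indeterminate or a nonzero number. Every $\nabla$-invariant subspace of $\g\otimes\K(\l)$ is stable under the adjoint action of $\h$, $b_ie_i$ and $c_if_i$. If all $b_i\ne0$, or all $c_i\neq0$, there is no proper nonzero invariant subspace, and every endomorphism commuting with $\nabla$ is a scalar in $\C(\l)$.
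\end{lem}

\begin{proof}
Write the subspace as the graph of a matrix $Z$ over a coordinate subspace. Invariance expresses $\d Z$ as a quadratic polynomial in $Z$ with coefficients depending only on $q,p,\l$. Since $\d$ raises the order, $Z$ does not depend on the fields. So the subspace is stable under $\ad U$ for all values of $q,p$.

The components of $p$ and the functions $e^{(\alpha_i,q)}$ are linearly independent. Hence the subspace is stable under $\h$ and $\l b_ie_i+\l^{-1}c_if_i$. Taking commutators with $\h$ separates the two summands. Under the last hypothesis the subspace is thus an ideal of a simple Lie algebra.

An endomorphism $Z$ commuting with $\nabla$ satisfies $\d Z=[Z,\ad U]$. By the same argument it does not depend on the fields and commutes with $\ad\g$.
\end{proof}

\begin{lem}\label{indep}
The vectors $X_{s_n}$ with $\deg s_n>0$ and $\bar X_{\bar s_n}$ with $\deg\bar s_n<0$ are together linearly independent over $\C$.
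\end{lem}

\begin{proof}
Let $Y$ be a loop series over $\K$ with finitely many positive powers of $\l$, and put $\tilde Y=e^{-\ad q}Y$. The equation $\nabla_-Y=0$ reads
\begin{equation}\label{chiral}
D_-\tilde Y_{j}=2\sum_ic_i\,e^{2(\alpha_i,q)}[f_i,\tilde Y_{j+1}].
\end{equation}
If a function depends on $D_-^nq$, with $n\geq0$ maximal, then its $D_-$ derivative depends on $D_-^{n+1}q$. By descending induction on $j$, a solution of (\ref{chiral}) therefore depends only on the $D_+^nq$ with $n\geq1$.

Take $Y=gs$. The constant term of $\nabla_{D_t}Y=0$ shows that $X_s=(Y_0,D_tY_0)$, and $Y_0$ depends only on the $D_+^nq$, $n\ge1$. The mirror statement holds for $\bar X_{\bar s}$. So $X_s=\bar X_{\bar s}$ forces $X_s$ to be a constant vector.

In that case $\nabla V_s=BX_s$ depends only on $q$, and comparing orders shows that $V_s$ does not depend on the fields. Suppose that $s$ has a leading term $a\l^j$ with $j>0$. Then the leading coefficient $2e^{\ad q}a$ of $V_s$ is constant. So $a$ commutes with $\h$ and with $\Lambda$, hence with all $e_i$, and $a=0$. The same argument applies to $\bar s$.
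\end{proof}

Suppose that all $b_i\ne0$, and let $\Pi$ be the orthogonal projection onto $\s$. On $\s^\perp$ the operator $\d+\ad h$ has the inverse
$$\Gamma=\sum_{n\geq0}\big(-(\ad h)^{-1}\d\big)^n(\ad h)^{-1}=O(\l^{-1}),$$
whose coefficients are differential operators. Extend $\Gamma$ by zero on $\s$. Then
\begin{equation}\label{green}
G=g\,(\d^{-1}\Pi+\Gamma)\,g^{-1}
\end{equation}
is the two-sided inverse of $\nabla$ among Laurent series in $\l^{-1}$. It maps loop series to loop series, and $G^*=-G$ because $\nabla^*=-\nabla$. Its mirror image $\bar G$ is the inverse of $\nabla$ among Laurent series in $\l$.

\begin{lem}\label{G}
(a) $\e GB(\xi,\eta)=(-\xi,-\eta-\xi_x)$ and $\e\bar GB(\xi,\eta)=(\xi,\eta-\xi_x)$.

(b) All coefficients of $B^*GB$ and $B^*\bar GB$ are weakly nonlocal and symplectic.

(c) For $k\geq1$ the tails of $-\frac12\e z^kGBP_0$ and $\frac12\e z^{-k}\bar GBP_0$ are
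\begin{equation}\label{tail}
\frac12\sum_{0<\deg s_n<km}X_{z^ks^n}\,\d^{-1}X_{s_n}^T\quad\text{and}\quad
-\frac12\sum_{-km<\deg\bar s_n<0}\bar X_{z^{-k}\bar s^n}\,\d^{-1}\bar X_{\bar s_n}^T .
\end{equation}
\end{lem}

\begin{proof}
(a) We have
$$B(\xi,\eta)=-\nabla\xi+\eta+\xi_x+2\l^{-1}[F,\xi]=\nabla\xi+\eta-\xi_x-2\l[E,\xi].$$
The constant terms of $G$ and $\bar G$ vanish on $\h$, since $\s_0=\bar\s_0=0$. Hence $GB(\xi,\eta)=-\xi+O(\l^{-1})$ and $\bar GB(\xi,\eta)=\xi+O(\l)$. The second components follow from the constant terms of $\nabla GB=B$ and $\nabla\bar GB=B$.

(b) Weak nonlocality is clear from (\ref{green}), since $g$ and $B$ are matrices of functions. The operator $S=B^*GB$ is skew-adjoint. Put $Y=GBv$ and $Z=GBw$. We use
$$G'[y]=-G\ad(By)\,G,\qquad B'[v]w=B'[w]v .$$
They give
\begin{align*}
S'[v]w-S'[w]v&=B'[v]^*Z-B'[w]^*Y-B^*G\big([\nabla Y,Z]+[Y,\nabla Z]\big)\\
&=B'[v]^*Z-B'[w]^*Y-B^*[Y,Z].
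\end{align*}
They also give $\mathsf l_{S,v}\,y=B'[y]^*Y+B^*G\,[Y,By]+B^*GB'[v]y$, so that
$$\mathsf l_{S,v}^*w=B'[w]^*Y+B^*[Y,Z]-B'[v]^*Z .$$
The sum of the two expressions is zero. Since (\ref{closed}) is linear in $S$, it holds for each coefficient. The proof for $\bar G$ is the same.

(c) The nonlocal part of $G$ sends a loop series $Z$ to $\sum_ngs^n\,\d^{-1}\langle gs_n,Z\rangle$. For $Z=BP_0v$ we have $\langle gs_n,Z\rangle=-X_{s_n}^Tv$. Now apply $-\frac12\e z^k$ and recall that $X_s=0$ for $\deg s<0$. The second formula is obtained in the same way.
\end{proof}

\subsection{From the Green operators to the Poisson structures}

Let $\kappa\neq0$. Then $G$ and $\bar G$ exist in the same gauge, and we can form the loop series of operators
$$\Psi=\tfrac12(\bar G-G)B .$$
Clearly $\nabla\Psi=0$, and Lemma \ref{G}(a) gives $\e\Psi=1$. Conversely, let $Y$ be a loop series with coefficients in a $\PP$-module. Applying $\bar G$ and $G$ to the two halves of (\ref{split}), we find that
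\begin{equation}\label{uniq}
\nabla Y=0\quad\Longrightarrow\quad Y=\Psi\,\e Y .
\end{equation}
We define
$$R=\e z\Psi,\qquad P_k=R^kP_0 .$$

\begin{te}\label{T1}
Let $\kappa\ne0$. The operator $R$ is invertible, and for $k\geq1$
\begin{equation}\label{powers}
R^k=-\tfrac12\,\e z^kGB,\qquad R^{-k}=\tfrac12\,\e z^{-k}\bar GB .
\end{equation}
The $P_k$, $k\in\mathbb Z$, are compatible weakly nonlocal Poisson operators, with tails (\ref{tail}). They are preserved by the hierarchy, and their inverses are weakly nonlocal symplectic operators.
\end{te}

\begin{proof}
Put $R_k=\e z^k\Psi$ for $k\in\mathbb Z$. By (\ref{uniq}), $z^k\Psi=\Psi R_k$. Hence $R_jR_k=R_{j+k}$ and $R_0=1$, that is $R_k=R^k$. For $k\geq1$ we have $z^k\bar GB=O(\l^2)$ and $z^{-k}GB=O(\l^{-2})$, by the proof of Lemma \ref{G}(a). Such series are killed by $\e$, which proves (\ref{powers}).

The operator $\Omega_k=P_0^{-1}R^k$ is the constant term of $\frac12z^kB^*(\bar G-G)B$. By Lemma \ref{G}(b) it is weakly nonlocal and symplectic. Thus
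$$P_k=P_0\Omega_kP_0=\Omega_{-k}^{-1}$$
is weakly nonlocal, and it is Poisson by (A).

Since $P_0$ is constant, the mixed terms of (\ref{jac}) for $P_0+P_1$ are
$$P_0\big(\Omega_1'[\tilde v]\tilde w-\Omega_1'[\tilde w]\tilde v+\mathsf l^*_{\Omega_1,\tilde v}\tilde w\big),\qquad\tilde v=P_0v,\quad\tilde w=P_0w .$$
They vanish, so $P_0$ and $P_1$ are compatible. By (B) with $K=P_1$, so are $P_1,P_0,P_{-1},\dots$. By (B) with $K=P_{-n}$ and $H=P_{1-n}$, so are all $P_k$ with $k\geq-n$, for any $n\geq0$.

Finally, let $D$ be a flow of the hierarchy, acting on operators by (\ref{act}). The linearization of $DU=\nabla V_D$ is $\nabla_DB=\nabla V_{D*}$. Since $\nabla_D$ commutes with $\nabla$, we get $\nabla_DGB=V_{D*}=\nabla_D\bar GB$. Hence $\nabla_D\Psi=0$, and
$$0=\nabla_D(z\Psi)=\nabla_D(\Psi R)=\Psi\big(D(R)-[L_D,R]\big).$$
Applying $\e$ shows that $R$ is a recursion operator for $D$.
\end{proof}

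After a constant shift of $q$ we may assume that the $\mu_i$ are proportional to the $n_i$. Then $[\Lambda,\bar\Lambda]=0$, so $\bar\s=\s$, and $g=\bar g=1$ at $u\equiv0$. On total derivatives, let $\d^{-1}$ give the primitive that vanishes at $u\equiv0$, as it does for rapidly decreasing fields.

\begin{co}
With these conventions the local functionals $I_s=H_s-\bar H_s$ satisfy
$$P_k\,\delta I_s=P_0\,\delta I_{z^ks}\qquad(k\in\mathbb Z,\ s\in\mathfrak H).$$
They form $N$ Lenard--Magri chains, each infinite in both directions. Equation (\ref{toda}) is Hamiltonian for every $P_k$: it reads $u_t=P_k\,\delta I_{z^{-k}s}$ with $s=\frac12(\l\Lambda-\l^{-1}\bar\Lambda)$.
\end{co}

\begin{proof}
The series $Y=gs-\bar gs$ vanishes at $u\equiv0$, and $\e Y=P_0\delta I_s$. The proof of (\ref{uniq}) uses only $\d^{-1}\d=1$, which holds on functions vanishing at $u\equiv0$. So $R^k\e Y=\e z^kY$. The last claim follows from (\ref{first}).
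\end{proof}

\begin{re}\label{sG}
For $A_1^{(1)}$ take $\alpha_1=-\alpha_0=\alpha$ of length one, $e_0=f_1$, $f_0=e_1$ and $b_i=1$. Put $q_+=p+q_x$. The equations $\nabla\Psi=\nabla_{D_t}\Psi=0$ with $\Psi_0=\xi$ give
$$\Psi_{-1}=\vartheta E+\tfrac14(\eta+\xi_x)[\alpha,E],\qquad\vartheta=-\tfrac14\d^{-1}\big(q_+(\eta+\xi_x)+W'\xi\big).$$
They also give the first component of $R(\xi,\eta)$,
$$\Psi_{-2}=\tfrac14(\eta+\xi_x)_x-\tfrac18W''\xi+q_+\vartheta ,$$
and the second component is its $t$-derivative. The variables called $u,v,s$ in \cite{L} are $-q_+/2$, $W'/8$, $W''/16$. In them, $-\frac12R$ is the recursion operator of \cite{BLP,L}.

The next case is the Tzitz\'eica equation, with $m=6$ and $N=2$. There the tail of $P_1$ is a multiple of $X_1\d^{-1}X_5^T+X_5\d^{-1}X_1^T$, where $X_j$ is the flow of degree $j$.
\end{re}

\begin{re}\label{credit}
Several ideas used here come from earlier work. Higher symplectic forms are written as residues in the spectral parameter by Krichever and Phong \cite{KP}. Multiplication by a function of the spectral parameter produces compatible brackets in \cite{RS} and recursion operators in \cite{GKS}. Weakly nonlocal recursion operators tied by the equation of a curve were found for elliptic models by Demskoi and Sokolov \cite{DeS}. Section \ref{class} uses formal squared eigenfunctions (compare \cite{GY}), and adapts the classical arguments of Schur and of Burchnall and Chaundy on commuting operators.
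\end{re}

\section{The hierarchies of Liouville type}

When $\kappa=0$, no gauge admits both of our Green operators, so we use a different gauge for each. For arbitrary couplings put
$$R=-\tfrac12\e zGB\ \text{ in the gauge }(1,\mu_i),\qquad
\bar R=\tfrac12\e z^{-1}\bar GB\ \text{ in the gauge }(\mu_i,1).$$

\begin{te}\label{T2}
For all values of the couplings, $R\bar R=\bar RR=\kappa$. The operators (\ref{family}) are compatible weakly nonlocal Poisson operators preserved by the hierarchy. The tail of (\ref{family}) has length $N(\deg\varphi+\deg\bar\varphi)$, where all constants have degree zero.
\end{te}

\begin{proof}
First let $\kappa\neq0$. By (\ref{gauge}), passing from the gauge $(1,\mu_i)$ to $(\mu_i,1)$ replaces $z$ by $\kappa z$ in $B^*\bar GB$. So (\ref{powers}) gives $\bar R=\kappa R^{-1}$. Theorem \ref{T1} then gives the Jacobi identity and the invariance of (\ref{family}), and the formulas
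$$R^k=-\tfrac12\e z^kGB,\qquad\bar R^k=\tfrac12\e z^{-k}\bar GB\qquad(k\geq1)$$
in the respective gauges. In these gauges $G$, $\bar G$, $X_s$ and $\bar X_s$ have coefficients polynomial in the $\mu_i$. So all these identities persist for $\kappa=0$. In particular (\ref{family}) is weakly nonlocal, with tail given by (\ref{tail}). Compatibility holds because the operators (\ref{family}) form a vector space.

Let $d=\deg\varphi\geq1$. The tail of $\varphi(R)P_0$ involves only the $dN$ vectors $X_{s_n}$ with $0<\deg s_n<dm$. Its matrix has no entries between degrees $j,j'$ with $j+j'>dm$. For $j+j'=dm$ it is a nonzero multiple of the nondegenerate pairing of dual bases. So the matrix is block triangular, of rank $dN$. The same holds for $\bar\varphi(\bar R)P_0$. By Lemma \ref{indep}, the length of the whole tail is the sum of the two ranks.
\end{proof}

For $\kappa=0$ the conic $z\bar z=\kappa$ splits into two lines. The relation $R\bar R=0$ explains why the Liouville recursion operator of \cite{BLP,L} is not invertible.

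\begin{re}
For $\kappa=0$ the equation is still bi-Hamiltonian with local Hamiltonians, once the integration constants are fixed. Put $H_-=\frac12\bar H_{\l^{-1}\bar\Lambda}$, so that $P_0\delta H_-=\frac12(u_t-u_x)$. From $B(u_t-u_x)=\nabla(V-U)$ we get
$$GB(u_t-u_x)=V-U+gs,$$
where $s$ collects the integration constants. Since $\e z(V-U)=0$, the choice $s=-2\l^{1-m}\Lambda$ gives $R(u_t-u_x)=u_t+u_x$. Thus $u_t=(P_0+RP_0)\,\delta H_-$. A shift of the second structure by the first is also used for the Liouville equation in \cite{L}.
\end{re}

\section{The classification}\label{class}

\begin{te}\label{T3}
Suppose that some $\mu_i\neq0$. Let $T$ be a weakly nonlocal recursion operator for all flows of the hierarchy. Then $T=\varphi(R)+\bar\varphi(\bar R)$ for some polynomials $\varphi,\bar\varphi$. If $\kappa\neq0$, the same holds for every weakly nonlocal recursion operator of the single equation (\ref{toda}).
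\end{te}

We first show that $T$ is diagonal on formal squared eigenfunctions. We then show that its eigenvalue is a regular function on the conic $z\bar z=\kappa$.

\subsection{Squared eigenfunctions}

We work in the gauge $(1,\mu_i)$. Let $\beta$ be a root of $(\g,\s)$, with root vector $x_\beta$. Put $\NN_\beta=\K((\l^{-1}))\,\psi_\beta$, where the symbol $\psi_\beta$ obeys
$$\d\psi_\beta=-\beta(h)\psi_\beta,\qquad D\psi_\beta=-\beta(k_D)\psi_\beta\qquad(D=D_t,\,D_s).$$
Since $\beta(\Lambda)\neq0$, the operator $\d$ raises the degree in $\l$ by exactly one. Hence $\NN_\beta$ is a one-dimensional vector space over $\PP$, and an operator of order $n$ raises the degree by $n$.

The vector $y_\beta=\psi_\beta\,gx_\beta$ is killed by $\nabla$ and by the $\nabla_D$. We claim that $v_\beta=P_0B^*y_\beta$ satisfies
\begin{equation}\label{eigen}
Rv_\beta=zv_\beta,\qquad Dv_\beta=L_Dv_\beta .
\end{equation}
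Both identities are polynomial in the couplings, so we may assume $\kappa\ne0$. Let $Y_j$ be $\l^{-j}$ times the component of $y_\beta$ in $\g_j$. The $Y_j$ are the coefficients of a loop series $Y$ over $\NN_\beta$, in a new copy of the spectral parameter. It is killed by $\nabla$ and $\nabla_D$, and $\e Y=v_\beta$. By (\ref{uniq}), $Y=\Psi v_\beta$. Now $Y_{j-m}=zY_j$ gives the first identity. The second follows by applying $\e$ to $0=\nabla_DY=\Psi(Dv_\beta-L_Dv_\beta)$.

The mirror objects $\bar\NN_\beta$, $\bar v_\beta$ are series in $\l$, and their degree is counted in $\l^{-1}$.
\begin{itemize}
\item If $\kappa\neq0$, we build them in the same gauge $(1,\mu_i)$. Then $R\bar v_\beta=z\bar v_\beta$.
\item If $\kappa=0$, we use the gauge $(\mu_i,1)$. Then $\bar R\bar v_\beta=\bar z\bar v_\beta$ with $\bar z=\l^{-m}$. From $R\bar R=\bar RR=0$ we get $R\bar v_\beta=0$ and $\bar Rv_\beta=0$.
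\end{itemize}

Let $\M$ be the space of rows of $2\ell$ differential operators. For any numbers $(b_i,c_i)$, define a $\K$-linear map $\iota$ from $\M$ to finite loop series by
$$\iota(a^T)=-BP_0a\quad(a\in\K^{2\ell}),\qquad\iota(\d\circ A)=\nabla\iota(A).$$
Its image contains $\h$, and $AP_0B^*y=(\iota A,y)$ whenever $\nabla y=0$. In particular
\begin{equation}\label{iota}
Av_\beta=(\iota A,y_\beta).
\end{equation}
The map $Z\mapsto(Z,y_\beta)$ is injective on $\g\otimes\K(\l)$. Indeed its kernel is a proper $\nabla$-invariant subspace, which is zero by Lemma \ref{irr}. It follows that $v_\beta\neq0$.

\begin{lem}\label{noint}
Let $\kappa\neq0$ and $w\in\K$. If $D_-w=0$ or $D_+w=0$, then $w$ is constant.
\end{lem}

\begin{proof}
Let $D_-w=0$; the other case is the mirror image. Linearizing and using (\ref{eigen}), we get $D_-(w_*v_\beta)=0$. Put $Y=\iota(w_*)$. By (\ref{iota}), $(\nabla_-Y,y_\beta)=0$, and so $\nabla_-Y=0$.

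As in Lemma \ref{indep}, $\tilde Y=e^{-\ad q}Y$ depends only on the $D_+^nq$ with $n\geq1$. The exponentials in (\ref{chiral}) are linearly independent over such functions, and all $c_i\ne0$. So the lowest coefficient of $\tilde Y$ commutes with all $f_i$ and must vanish. Hence $Y=0$, and $w_*=w_*\e\Psi=\langle Y,\Psi\rangle=0$.
\end{proof}

Call two roots $\beta,\gamma$ \emph{equivalent} if there is $\zeta$ with $\zeta^m=1$ such that $\gamma=\zeta^j\beta$ on $\s_j$ for all $j$.

\begin{lem}\label{hom}
Let $\Phi:\NN_\beta\to\NN_\gamma$ be a nonzero $\PP$-linear map. Suppose that $\Phi$ commutes with all $D_s$, or that $\kappa\neq0$ and $\Phi$ commutes with $D_t$. Then $\beta$ and $\gamma$ are equivalent. If $\gamma=\beta$, then $\Phi$ is multiplication by an element of $\C((\l^{-1}))$.
\end{lem}

\begin{proof}
Put $\zeta=\gamma(\Lambda)/\beta(\Lambda)$. Write $\Phi\psi_\beta=C\psi_\gamma$, where $C\in\PP$ has order $d$.

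\emph{First case.} Let $s=a\l^j$ with $a\in\s_j$ and $j>0$. Then $D_s\psi_\beta=A_\beta\psi_\beta$, where
$$A_\beta=-2\beta(a)\big(-\beta(\Lambda)\big)^{-j}\d^j+\text{lower order terms}.$$
The hypothesis reads $A_\beta C-CA_\gamma=D_s(C)$. The terms of order $d+j$ give $\gamma(a)=\zeta^j\beta(a)$. For $s=\l^{m+1}\Lambda$ this says that $\zeta^m=1$.

Let $\gamma=\beta$ and keep this $s$. The terms of order $d+m$ show that the leading coefficient of $C$ is constant. Subtracting from $\Phi$ a constant multiple of $\l^d$ therefore lowers $d$. Repeating this step proves the claim.

\emph{Second case.} Write $\rho=\sum\rho_ns^n$, summed over $\deg s_n>0$. We claim that the $\rho_n$ are linearly independent over $\C$ modulo $D_-\K$. Suppose that $\langle s,\rho\rangle=D_-w$, where $s$ contains only positive degrees. Then $D_-(\langle s,h\rangle-\d w)=0$. By Lemma \ref{noint}, $\langle s,h\rangle-\d w$ is constant, so $X_s=0$. Lemma \ref{indep} gives $s=0$.

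The map $\Phi$ is $\K$-linear and raises all degrees by $d$. So it is given by a matrix in the bases $\l^j\psi_\beta$, $\l^j\psi_\gamma$, and this matrix has a highest nonzero diagonal. Commutation with $D_-$ means that
$$D_-(\Phi)=\sum_n\rho_n\big(\gamma(s^n)\Phi-\Phi\beta(s^n)\big).$$
The $s^n$ have negative degree. So each entry on the right involves only finitely many entries of $\Phi$, all on higher diagonals. If these are constant, the claim shows that both sides vanish in that entry. By Lemma \ref{noint} the entry of $\Phi$ is then constant too.

By induction, $\Phi$ is a constant matrix and $\gamma(s)\Phi=\Phi\beta(s)$ whenever $\deg s<0$. Commutation with $\d$ gives $\gamma(h)\Phi=\Phi\beta(h)$, so the relation also holds for $s=\l\Lambda$. Thus $\Phi\l=\zeta\l\Phi$. It follows that $\gamma=\zeta^j\beta$ on $\s_j$ for all $j<0$, and $s=\l^{1-m}\Lambda$ gives $\zeta^m=1$. If $\gamma=\beta$, the constant matrix $\Phi$ commutes with $\l$, as required.
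\end{proof}

There are $m\ell$ roots, and an equivalence class has at most $m$ elements. We fix $\ell$ pairwise inequivalent roots of $\s$, and likewise of $\bar\s$. From now on $\beta$ runs over these.

\begin{lem}\label{diag}
A matrix over $\PP$ that kills all $v_\beta$ and $\bar v_\beta$ is zero. If $T$ is as in Theorem \ref{T3}, then
$$Tv_\beta=\varphi_\beta v_\beta,\qquad T\bar v_\beta=\bar\varphi_\beta\bar v_\beta,\qquad\varphi_\beta\in\C((\l^{-1})),\quad\bar\varphi_\beta\in\C((\l)).$$
\end{lem}

\begin{proof}
Let the flows act on rows $A\in\PP^{2\ell}$ by (\ref{act}). By (\ref{eigen}), the map $A\mapsto Av_\beta$ is a nonzero homomorphism to $\NN_\beta$. With the flows of Lemma \ref{hom}, the $\NN_\beta$ are simple and pairwise non-isomorphic modules. So the rows map onto $\NN=\bigoplus\NN_\beta$. In the same way they map onto $\bar\NN=\bigoplus\bar\NN_\beta$.

The operator $D_-$ does not raise the degree in $\NN_\beta$. In $\bar\NN_\gamma$ the operator $D_+$ does not raise it, so $D_-=D_+-2\d$ raises it by one. Hence $\NN$ and $\bar\NN$ have no common simple factor as modules over $\PP$ and $D_t$. The rows therefore map onto $\NN\oplus\bar\NN$. Both spaces have dimension $2\ell$ over $\PP$, so this map is an isomorphism. This proves the first claim.

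The map $A\mapsto AT$ is $\PP$-linear and commutes with the flows for which $T$ is a recursion operator. These include $D_t$, so it preserves $\NN$ and $\bar\NN$. Lemma \ref{hom} and its mirror image now give the second claim.
\end{proof}

\subsection{Proof of Theorem \ref{T3}}

Let $\sum_{a=1}^nS_a\d^{-1}\tilde S_a^T$ be the tail of $T$, and put
$$\M_1=\{A\in\M:\ A(S_a)=0\ \text{ for all }a\}.$$
If $A\in\M_1$, then $AT$ is a row of differential operators.

\medskip
\emph{Step 1. For any numbers $(b_i,c_i)$ with some $b_ic_i\neq0$, and any nonzero value of $\l$, the map $\iota$ does not vanish on $\M_1$.}

The map $A\mapsto(A(S_1),\dots,A(S_n))$ embeds $\M/\M_1$ in the $\K[\d]$-module $\K^n$. So $\M/\M_1$ has a composition series whose factors have dimension one over $\K$. If $\iota$ vanished on $\M_1$, its image would have a complete flag of $\nabla$-invariant subspaces. By Lemma \ref{irr} the flag would be stable under the copy of $\mathfrak{sl}_2$ spanned by $e_i,f_i,\alpha_i$. This algebra would then act trivially on the image. That is impossible, since the image contains $\h$.

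\medskip
\emph{Step 2. The eigenvalues are Laurent polynomials in $z$.}

For $A\in\M_1$, formula (\ref{iota}) and Lemma \ref{diag} give
$$(\iota(AT),y_\beta)=\varphi_\beta\,(\iota A,y_\beta).$$
Consider those $Z\in\g\otimes\K(\l)$ for which $\varphi_\beta\,(Z,y_\beta)=(Z',y_\beta)$ with some $Z'\in\g\otimes\K(\l)$, necessarily unique. They form a $\nabla$-invariant subspace, which is nonzero by Step 1. The map $Z\mapsto Z'$ commutes with $\nabla$. By Lemma \ref{irr} it is defined everywhere and is a scalar. Hence $\varphi_\beta\in\C(\l)$ and
\begin{equation}\label{key}
\iota(AT)=\varphi_\beta\,\iota(A)\qquad(A\in\M_1).
\end{equation}
This formula shows that $\varphi_\beta=\varphi$ does not depend on $\beta$. Since $\iota(AT)$ and $\iota(A)$ are loop series, $\varphi$ is a function of $z$. By Step 1 it has no pole at any $z\neq0,\infty$, so it is a Laurent polynomial. The same holds for $\bar\varphi_\beta=\bar\varphi$.

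\medskip
\emph{Step 3. The case $\kappa\ne0$.}

Here $\varphi$ and $\bar\varphi$ are determined by (\ref{key}) in the same gauge, so they are equal. Thus $T-\varphi(R)$ kills all $v_\beta$ and $\bar v_\beta$, and it vanishes by Lemma \ref{diag}. Since $R^{-1}=\bar R/\kappa$, the operator $T$ has the stated form.

\medskip
\emph{Step 4. The case $\kappa=0$.}

Let $J=\{i:\mu_i\neq0\}$, which is not empty, and let $d=r\sum_{i\notin J}n_i>0$. Denote by $\iota_\tau$ the map $\iota$ at $\l=1$ for the gauge
$$(b_i,c_i)=(1,\mu_i)\quad(i\in J),\qquad(b_i,c_i)=(\tau,0)\quad(i\notin J).$$
For each $A$, the vector $\iota_\tau(A)$ is polynomial in $\tau$. For $\tau\neq0$, formulas (\ref{gauge}) and (\ref{key}) give
$$\iota_\tau(AT)=\varphi(\tau^d)\,\iota_\tau(A)\qquad(A\in\M_1).$$
By Step 1 there is $A\in\M_1$ with $\iota_0(A)\neq0$. Letting $\tau\to0$, we see that $\varphi$ is a polynomial in $z$ and that $\iota_0(AT)=\varphi(0)\,\iota_0(A)$.

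Now start from the gauge $(\mu_i,1)$. Pass by (\ref{gauge}) to the gauge equal to $(1,\mu_i)$ for $i\in J$ and to $(0,\tau)$ for $i\notin J$. This multiplies $\bar z$ by $\tau^d\prod_{i\in J}\mu_i^{rn_i}$, and the limit of $\iota$ as $\tau\to0$ is the same map $\iota_0$. So $\bar\varphi$ is a polynomial in $\bar z$, and $\iota_0(AT)=\bar\varphi(0)\,\iota_0(A)$.

Therefore $\varphi(0)=\bar\varphi(0)$. The operators $T$ and $\varphi(R)+\bar\varphi(\bar R)-\varphi(0)$ then agree on all $v_\beta$ and $\bar v_\beta$. By Lemma \ref{diag} they are equal. \qed

\begin{co}
Consider the Poisson operators preserved by equation (\ref{toda}) if $\kappa\neq0$, and by its hierarchy if $\kappa=0$ and some $\mu_i\ne0$.
\begin{enumerate}
\item The weakly nonlocal ones are exactly the operators (\ref{family}). In particular any two of them are compatible.
\item The local ones are the constant multiples of $P_0$.
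\item Every tail length is a multiple of $N$. A tail of length one, as in \cite{L}, occurs only in type $A_1^{(1)}$.
\item Both $P$ and $P^{-1}$ are weakly nonlocal exactly when $P$ is a nonzero multiple of some $P_k$ (if $\kappa\neq0$), or of $P_0$ (if $\kappa=0$).
\end{enumerate}
\end{co}

\begin{proof}
Apply Theorem \ref{T3} to $T=PP_0^{-1}$ and use Theorem \ref{T2}. This gives the first three claims. The formula for the tail length also shows that the weakly nonlocal recursion operators form the ring $\C[z,\bar z]/(z\bar z-\kappa)$. The last claim lists the units of this ring.
\end{proof}

\begin{re}
For $\kappa=0$ the classification concerns the whole hierarchy, with both families $X_s$ and $\bar X_s$. The argument for a single equation does not apply, because Lemma \ref{noint} fails: for $W=e^{2q}$ the function $(D_+q)^2-D_+^2q$ is killed by $D_-$. We do not classify the structures preserved by the Liouville equation alone.
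\end{re}

\end{document}
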